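\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\FC}{\mathcal{FC}}
\newcommand{\FO}{\mathcal F\Omega}
\newcommand{\DO}{\mathcal D\Omega}
\newcommand{\LO}{\mathcal L\Omega}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\begin{center}\LARGE\bf
EXPONENTIAL FORMS\\[2mm] AND LAPLACE OPERATORS\\[2mm]
OVER CONFIGURATION SPACES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Albeverio, Daletskii and
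Lytvynov on the decomposition and essential self-adjointness of the
Bochner and de Rham Laplacians over a Poisson space. The proof follows
one holomorphic family of forms along the heat flow of the underlying
manifold. The probabilistic representation of the semigroups is
deduced from it.
\end{abstract}

\noindent 2020 {\it Mathematics Subject Classification}.
60G57, 58A10, 47B25

\tableofcontents

\section{Introduction}

The space $\Gamma_X$ of locally finite subsets of a Riemannian
manifold $X$ inherits a differential geometry from $X$. Its analysis
under a Poisson measure was developed by Albeverio, Kondratiev and
R\"ockner \cite{AKR}. Albeverio, Daletskii and Lytvynov introduced
the Bochner and de Rham Laplacians on forms over $\Gamma_X$
\cite{ADL1,ADL2}. Their main result \cite[Theorems~3.4 and~3.6]{ADL2}
writes each Laplacian as a tensor sum of the Dirichlet operator on
functions and Laplacians on the powers $X^m$, and shows that it is
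essentially self-adjoint on an explicit space $\DO^n$ of cylinder
forms. The computation of the $L^2$-cohomology of $\Gamma_X$ in
\cite{ADL3} rests on this result. More general measures are studied
in \cite{ADKL}.

The difficult part is essential self-adjointness. In \cite{ADL2} it
is carried from $X$ to $X^m$ by separation of variables, then to the
symmetric forms on $X^m$, and then to an invariant subspace of these.
A second separation of variables brings in the corresponding theorem
for functions on $\Gamma_X$ \cite[Theorem~5.3]{AKR}. That theorem in
turn depends on the Wiener--It\^o isomorphism and on identifying the
Dirichlet operator with a second quantization. A simplified version
for the volume measure, again passing through $X^m$, is given in
\cite[Theorem~3.2]{ADL3}.

Here a single argument replaces this whole chain, including the
theorem for functions. To a function $f$ and forms $u_1,\dots,u_m$
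on $X$ we attach a form $\Phi(z)$ over $\Gamma_X$, where
$z=(f,u_1,\dots,u_m)$. The Laplacian acts on $\Phi(z)$ as the
derivative in the direction $Az$, with $A$ the Laplacian of $X$. The
map $\Phi$ is holomorphic and bounded on $L^2$-balls, so this
relation passes to the closed operators. Hence $\Phi(e^{-tA}z)$ is a
bounded solution of the heat equation, and every deficiency vector is
orthogonal to such a solution. The argument occupies
subsec.~\ref{main}. What precedes it sets up the objects and proves
the facts about them that we need; no result of \cite{AKR,ADL2} is
assumed. Section~\ref{prob} recovers the probabilistic representation
\cite[Theorem~4.1]{ADL2}.

Several ingredients are known. The isomorphism $I^n$ and the Leibniz
computation in part~1) of the theorem are those of \cite{ADL2}. For
functions, the action of the semigroup on Poisson exponentials is the
action of a second quantization on exponential vectors \cite{Su,P}.
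It gives essential self-adjointness on an invariant class of
non-cylinder functions; see \cite[Proposition~4.1]{AKR} and
\cite[Section~2]{KLR} for the conservative case, and \cite{DS} for a
recent use of the method for other measures. Our contribution is to
treat $f$ and the $u_i$ as one holomorphic parameter. Cauchy's
estimate then leads directly to the prescribed domain $\DO^n$, with
no invariant class to construct and no conservativity assumption.

\section{Differential forms over a Poisson space}

This section fixes the classes of smooth forms and describes the
square-integrable ones.

\subsection{Cylinder forms}

As in \cite[Section~3]{ADL2}, $X$ is a complete, connected, oriented,
noncompact Riemannian manifold, and $\sigma$ is a measure on $X$ with
a smooth, strictly positive density. Vectors and covectors are
identified, and wedge products of distinct orthonormal vectors have
norm one. (This normalization absorbs the factors $\sqrt{n+1}$ of
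\cite{ADL2}.) We write $\Omega_0^k$ for the smooth compactly
supported $k$-forms on $X$, and $\widetilde X^m$ for the $m$-tuples
of distinct points. For $\gamma\in\Gamma_X$ put
$\gamma^{(m)}:=\gamma^m\cap\widetilde X^m$ and
$\la\varphi,\gamma\ra:=\sum_{x\in\gamma}\varphi(x)$. The functions
$\la\varphi,\cdot\ra$, $0\le\varphi\in\Omega^0_0$, generate the
$\sigma$-algebra of $\Gamma_X$.

An $n$-form over $\Gamma_X$ is a map
$\gamma\mapsto W(\gamma)\in\wedge^n(T_\gamma\Gamma_X)$, where
$T_\gamma\Gamma_X:=\bigoplus_{x\in\gamma}T_xX$. It is {\it
cylindrical\/} if $W(\gamma)=W(\gamma\cap\Lambda)$ for all $\gamma$
and some compact $\Lambda\subset X$. It is then determined by the
ordinary forms
\[
W^{[k]}(x_1,\dots,x_k):=W(\{x_1,\dots,x_k\})
\quad\text{on }\widetilde X^k,\qquad k\ge0 .
\]
We call $W$ {\it smooth\/} if all $W^{[k]}$ are smooth. When
$\dim X=1$ we also require them to extend smoothly to $X^k$.
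Remark~\ref{dimone} shows that the theorem is false in that dimension
without a condition on the diagonals.

\begin{definition}
A smooth cylinder $n$-form $W$ belongs to $\FO^n$ if, for each
$r\ge0$, the components of $\nabla^rW^{[k]}$ are bounded uniformly
in $k$. It belongs to $\LO^n$ if, for each $r\ge0$, there is $C_r$
with $|\nabla^rW^{[k]}|\le C_r^{k+1}$ for all $k$. We put
$\FC:=\FO^0$.
\end{definition}

The classes $\FO^n$ and $\FC$ are those of \cite{ADL2}. The number of
components grows polynomially in $k$, so $\FO^n\subset\LO^n$.

\subsection{Square-integrable forms}

Let $\pi$ be the Poisson measure with intensity $\sigma$. In
Sections~2 and~3 we use it only through the Mecke identity
\cite[Theorem~4.4]{LP}: for nonnegative or integrable $g$,
\begin{equation}\label{mecke}
\int\sum_{\bar x\in\gamma^{(m)}}g(\gamma,\bar x)\,\pi(d\gamma)
=\iint g(\gamma\cup\bar x,\bar x)\,\sigma^{\otimes m}(d\bar x)\,
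\pi(d\gamma).
\end{equation}
Expanding the product, we get
$\int\prod_{x\in\gamma}(1+f(x))\,\pi(d\gamma)=\exp\int f\,d\sigma$
for bounded complex $f$ with compact support. Thus
$C^{|\gamma\cap\Lambda|}$ is integrable for every $C$, and the
Poisson exponentials
\begin{equation}\label{exp}
e_f(\gamma):=e^{-\int f\,d\sigma}\prod_{x\in\gamma}(1+f(x))
\qquad\text{satisfy}\qquad
\|e_f\|^2_{L^2(\pi)}=\exp\|f\|^2_{L^2(\sigma)} .
\end{equation}
Put $\mathcal K:=\{f\in\Omega^0_0:-1\le f\le0\}$. For
$f\in\mathcal K$ all factors $1+f(x)$ lie in $[0,1]$, so $e_f\in\FC$.

Consider the bundle $\mathbb T^{n,m}\subset\wedge^n(TX^m)$ with fibers
\begin{equation}\label{blocks}
\mathbb T^{n,m}_{\bar x}:=
\bigoplus_{\substack{k_1+\dots+k_m=n\\ k_1,\dots,k_m\ge1}}
\wedge^{k_1}(T_{x_1}X)\wedge\dots\wedge\wedge^{k_m}(T_{x_m}X).
\end{equation}
For $n\ge1$, the space $\wedge^n(T_\gamma\Gamma_X)$ is the orthogonal
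sum of these fibers over the subsets $\{x_1,\dots,x_m\}\subset\gamma$,
$1\le m\le n$. Let $W(\gamma)_{\bar x}$ be the corresponding
component of $W(\gamma)$. Among the sections of $\mathbb T^{n,m}$
invariant under permutations of the factors of $X^m$, let
$\Psi^n_0(X^m)$ consist of the smooth compactly supported ones and
$L^2_\sigma\Psi^n(X^m)$ of the $\sigma^{\otimes m}$-square-integrable
ones. Let $L^2_\pi\Omega^n$ be the space of $\pi$-square-integrable
$n$-forms. For a form $W$, a function $F$ on $\Gamma_X$, and any
section $\omega$ of $\mathbb T^{n,m}$, define
\begin{align*}
(I^nW)_m(\gamma,\bar x)&:=(m!)^{-1/2}\,W(\gamma\cup\bar x)_{\bar x},\\
(F*\omega)(\gamma)&:=(m!)^{-1/2}\sum_{\bar x\in\gamma^{(m)}}
F(\gamma\setminus\bar x)\,\omega(\bar x).
\end{align*}
The space $\DO^n\subset\FO^n$ is the linear span of the forms
$F*\omega$ with $F\in\FC$, $\omega\in\Psi_0^n(X^m)$, $1\le m\le n$.
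For $u_i\in\Omega_0^{k_i}$, with degrees as in \eqref{blocks}, we
denote by $u_1\times\dots\times u_m$ the section
$\bar x\mapsto u_1(x_1)\wedge\dots\wedge u_m(x_m)$.

\begin{proposition}\label{iso}
The operator
\[
I^n\colon L^2_\pi\Omega^n\to
L^2(\pi)\otimes\bigoplus_{m=1}^nL^2_\sigma\Psi^n(X^m)
\]
is unitary. For square-integrable $F$ and $\omega$,
\begin{equation}\label{star}
I^n(F*\omega)=F\otimes\omega^{\rm sym},\qquad
\|F*\omega\|\le\|F\|\,\|\omega\|,
\end{equation}
where $\omega^{\rm sym}$ is the average of $\omega$ over
permutations. The forms $e_f*(u_1\times\dots\times u_m)$ with
$f\in\mathcal K$ belong to $\DO^n$ and are total in $L^2_\pi\Omega^n$.
\end{proposition}

\begin{proof}
Applying \eqref{mecke} to
$|W(\gamma)|^2=\sum_m\frac1{m!}\sum_{\bar x\in\gamma^{(m)}}
|W(\gamma)_{\bar x}|^2$ shows that $I^n$ is an isometry. The
definitions give $F*\omega=F*\omega^{\rm sym}$ and \eqref{star}. It
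remains to show that the vectors
$e_f\otimes(u_1\times\dots\times u_m)^{\rm sym}$ are total in the
target space.

Product sections are total among the $L^2$-sections of
$\mathbb T^{n,m}$, so their averages are total in
$L^2_\sigma\Psi^n(X^m)$. If $G\in L^2(\pi)$ is orthogonal to all
$e_f$, $f\in\mathcal K$, then it is orthogonal to
$e^{-\la\varphi,\cdot\ra}$ whenever $0\le\varphi\in\Omega_0^0$. For
any such $\varphi_1,\dots,\varphi_N$, the image of the measure
$G\pi$ under $\gamma\mapsto(\la\varphi_j,\gamma\ra)_{j\le N}$
therefore has zero Laplace transform. Hence $G=0$.
\end{proof}

In particular, $L^2_\pi\Omega^n$ is the completion of $\FO^n$, which
is how it is defined in \cite{ADL2}.

\section{Laplace operators on differential forms}

We introduce the Laplacians on $X$ and on $\Gamma_X$, state the
theorem, and prove it. The Bochner and de Rham cases are treated
together.

\subsection{Laplacians on the underlying manifold}

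On a Riemannian manifold with a smooth positive measure, let
$\nabla^*$ and $\delta$ be the formal adjoints of $\nabla$ and $d$.
The letter $H$ stands for either
\[
H^{\rm B}:=\nabla^*\nabla\qquad\text{or}\qquad
H^{\rm R}:=d\delta+\delta d .
\]
Thus $H=D^*D$, with $Du=\nabla u$ or $Du=(du,\delta u)$. We use the
Leibniz rule on a Riemannian product with the product measure,
\begin{equation}\label{leibniz}
H(u\times v)=Hu\times v+u\times Hv,
\end{equation}
and the pointwise Green identities
\begin{equation}\label{green}
\begin{aligned}
\la H^{\rm B}u,v\ra-\la\nabla u,\nabla v\ra&=\delta Y,
&\qquad Y(e)&:=\la\nabla_eu,v\ra,\\
\la u,\delta w\ra-\la du,w\ra&=\delta Y,
& Y(e)&:=\la u,\iota_ew\ra .
\end{aligned}
\end{equation}
We write $H_{\sigma,k}$ for $H$ on $k$-forms over $(X,\sigma)$. On
$(X^m,\sigma^{\otimes m})$ the operator $H$ preserves the degrees
$(k_1,\dots,k_m)$ and commutes with permutations, so it restricts to
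an operator $H_{\sigma,(n,m)}$ on $\Psi_0^n(X^m)$.

Recall that a densely defined nonnegative symmetric operator $S$ is
essentially self-adjoint if and only if $1+S$ has dense range
\cite[Theorem~X.26]{RS}. The next lemma and its proof are classical,
see \cite{St,BMS}. For $k\ge1$ its conclusion is a hypothesis of the
theorems in \cite{ADL2}.

\begin{lemma}\label{base}
For every $k\ge0$, $H_{\sigma,k}$ is essentially self-adjoint on
$\Omega_0^k$.
\end{lemma}

\begin{proof}
Let $u\in L^2$ be orthogonal to $(1+H)\Omega^k_0$. By elliptic
regularity $u$ is smooth and $Hu=-u$. For $\chi\in\Omega_0^0$ we have
$|[D,\chi]u|=|d\chi|\,|u|$, and therefore
\[
0\le\|D(\chi u)\|^2=(Du,D(\chi^2u))+\|[D,\chi]u\|^2
\le-\|\chi u\|^2+\sup|d\chi|^2\,\|u\|^2 .
\]
Completeness provides cut-offs $\chi_j\to1$ with
$\sup|d\chi_j|\to0$. Hence $u=0$.
\end{proof}

\subsection{Bochner and de Rham Laplacians on the configuration space}

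For $W\in\LO^n$, define $\nabla W$, $dW$, $\delta W$ and
$H_{\pi,n}W$ by applying $\nabla$, $d$, $\delta$ and $H$ of
$(X^k,\sigma^{\otimes k})$ to each $W^{[k]}$. Points outside
$\Lambda$ contribute nothing, so the results are cylindrical with the
same $\Lambda$. The coefficients and their derivatives are bounded on
$\Lambda$, so $d$, $\delta$ and $H_{\pi,n}$ preserve
$\bigoplus_n\LO^n$.

\begin{lemma}\label{parts}
On $\bigoplus_n\LO^n$ the operators $d$ and $\delta$ are adjoint to
each other with respect to $\pi$, and
\[
(H^{\rm B}_{\pi,n}W,V)=(\nabla W,\nabla V),\qquad
(H^{\rm R}_{\pi,n}W,V)=(dW,dV)+(\delta W,\delta V).
\]
\end{lemma}

\begin{proof}
For forms of this class, both fields $Y$ in \eqref{green} lie in
$\LO^1$. So it suffices to show that $\int\delta Y\,d\pi=0$ for
$Y\in\LO^1$. Put $Y_\gamma(x):=Y(\gamma\cup\{x\})_x$. By
\eqref{mecke},
$\int\delta Y\,d\pi=\iint\delta Y_\gamma\,d\sigma\,\pi(d\gamma)$.
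The field $Y_\gamma$ vanishes outside $\Lambda$. Off the finite set
$\gamma\cap\Lambda$ it is smooth and bounded, with bounded
derivative. If $\dim X\ge2$, its flux through small spheres about
these points tends to zero. If $\dim X=1$, it is smooth everywhere.
In both cases the divergence theorem gives
$\int\delta Y_\gamma\,d\sigma=0$.
\end{proof}

(The use of the Mecke identity for integration by parts is credited
to Liebscher in \cite[Remark~2.3]{R}.) Thus $H_{\pi,n}$ is symmetric
and nonnegative. The right-hand sides in Lemma~\ref{parts} are the
pre-Dirichlet forms of \cite{ADL2}, so the Laplacians of that paper
are the Friedrichs extensions of $H_{\pi,n}$ from $\FO^n$. Write
$S\boxplus T:=S\otimes1+1\otimes T$.

\begin{theorem}[{\cite[Theorems 3.4 and 3.6]{ADL2}}]\label{thm}
Let $n\ge1$, and let $H$ be $H^{\rm B}$ or $H^{\rm R}$.

{\rm 1)} On $\DO^n$,
\begin{equation}\label{dec}
H_{\pi,n}=(I^n)^{-1}\bigg[H_{\pi,0}\boxplus
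\bigoplus_{m=1}^nH_{\sigma,(n,m)}\bigg]I^n .
\end{equation}

{\rm 2)} The operator $H_{\pi,n}$ is essentially self-adjoint on
$\DO^n$, and its closure is the Friedrichs extension from $\FO^n$.
The operator in brackets is essentially self-adjoint on
$I^n(\DO^n)$, and \eqref{dec} holds for the closures.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm}, 1)]
Each summand of $(F*\omega)^{[k]}$ is a function of $k-m$ variables
times a form in the other $m$. By \eqref{leibniz},
\[
H_{\pi,n}(F*\omega)=(H_{\pi,0}F)*\omega+F*(H_{\sigma,(n,m)}\omega).
\]
Now apply \eqref{star}.
\end{proof}

\subsection{Exponential forms and essential self-adjointness}
\label{main}

We complexify all spaces, which does not affect essential
self-adjointness. Fix $m$ and $k_1,\dots,k_m$ as in \eqref{blocks}.
Let
\[
\Z:=\Omega_0^0\oplus\Omega_0^{k_1}\oplus\dots\oplus\Omega_0^{k_m},
\]
let $\overline\Z$ be its completion in the $L^2(\sigma)$-norm, and
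let $A$ be the closure of $H$ acting componentwise on $\Z$. By
Lemma~\ref{base}, $A$ is self-adjoint and nonnegative. The {\it
exponential form\/} with parameter $z=(f,u_1,\dots,u_m)\in\Z$ is
\[
\Phi(z):=e_f*(u_1\times\dots\times u_m)\in\LO^n .
\]
We write $\partial_h\Phi(z):=\frac d{ds}\Phi(z+sh)\big|_{s=0}$.

\begin{lemma}\label{key}
{\rm 1)} The map $\Phi\colon\Z\to L^2_\pi\Omega^n$ is entire on each
finite-dimensional subspace, and
\begin{equation}\label{transport}
H_{\pi,n}\Phi(z)=\partial_{Az}\Phi(z),\qquad z\in\Z .
\end{equation}

{\rm 2)} It extends to a map on $\overline\Z$ which is Lipschitz on
bounded sets. For this extension, $\partial_h\Phi(z)$ exists and is
continuous in $(z,h)\in\overline\Z\times\overline\Z$.
\end{lemma}

\begin{proof}
1) On a finite-dimensional subspace all supports lie in one compact
$\Lambda$. For each $\gamma$, the vector $\Phi(z)(\gamma)$ is entire
in $z$, and it is bounded by $C^{1+|\gamma\cap\Lambda|}$ locally
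uniformly in $z$. By Cauchy's formula and dominated convergence,
$\Phi$ is entire as an $L^2$-valued map and can be differentiated
pointwise.

Apart from the scalar $(m!)^{-1/2}e^{-\int f\,d\sigma}$, each summand
of $\Phi(z)(\gamma)$ is a product with one factor, $1+f$ or $u_i$,
for each point of $\gamma$. Both sides of \eqref{transport} act on
this product by the Leibniz rule, replacing one factor at a time by
$Hf$ or $Hu_i$. The scalar has zero derivative in the direction $Az$,
because $\int Hf\,d\sigma=0$.

2) By \eqref{exp} and \eqref{star},
\[
\|\Phi(z)\|\le e^{\|f\|^2/2}\,\|u_1\|\cdots\|u_m\| .
\]
Let $M$ bound $\|\Phi\|$ on the ball of radius $R+1$ in $\Z$.
Cauchy's estimate on the disc $|s|\le1/\|h\|$ gives
$\|\partial_h\Phi(z)\|\le M\|h\|$ for $\|z\|\le R$. So $\Phi$ is
Lipschitz on balls and extends to $\overline\Z$. If $z_j\to z$ and
$h_j\to h$, then $\Phi(z_j+sh_j)\to\Phi(z+sh)$ locally uniformly in
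$s\in\mathbb C$. Weierstrass' theorem, applied with $z_j,h_j\in\Z$,
shows that the limit is entire in $s$. Applied with arbitrary
$z_j,h_j$, it shows that the derivatives at $s=0$ converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}, 2)]
Let $\mathbf H$ be the closure of $H_{\pi,n}$ from $\DO^n$. Its graph
$\mathcal G$ is a closed linear subspace. We claim that
\begin{equation}\label{graph}
\big(\Phi(z),\,\partial_{Az}\Phi(z)\big)\in\mathcal G,
\qquad z\in\Dom A .
\end{equation}
If $z\in\Z$ and $f\in\mathcal K$, then $\Phi(z)\in\DO^n$ and the
claim is \eqref{transport}. Any $f\in\Omega_0^0$ is a complex linear
combination of some $f_1,\dots,f_N\in\mathcal K$. With $f$ replaced
by $\sum s_jf_j$, the pair in \eqref{graph} is entire in
$s\in\mathbb C^N$ and lies in $\mathcal G$ for $s\in(0,1/N)^N$. By
the identity theorem, its projection on $\mathcal G^\perp$ vanishes
for all $s$. This proves \eqref{graph} on $\Z$. It extends to
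$\Dom A$ by Lemma~\ref{key},~2), since $\Z$ is a core for $A$.

Let $z\in\Z$ and $z_t:=e^{-tA}z$. Then $z_t\in\Dom A$ and
$z_{t+s}=z_t-sAz_t+o(s)$. As $\Phi$ is locally Lipschitz,
\eqref{graph} yields
\begin{equation}\label{heat}
\frac d{dt}\,\Phi(z_t)=-\partial_{Az_t}\Phi(z_t)=-\mathbf H\Phi(z_t).
\end{equation}
Suppose that $V$ is orthogonal to $(1+H_{\pi,n})\DO^n$, and hence to
the range of $1+\mathbf H$. Then \eqref{heat} gives
\[
(\Phi(z_t),V)=e^t\,(\Phi(z),V),\qquad t\ge0 .
\]
The left-hand side is bounded, because $\|z_t\|\le\|z\|$. So
$(\Phi(z),V)=0$. This holds for all $m$, $k_1,\dots,k_m$ and $z$, and
Proposition~\ref{iso} gives $V=0$. Thus $\mathbf H$ is self-adjoint.

The Friedrichs extension from $\FO^n$ is a self-adjoint extension of
$\mathbf H$, so it equals $\mathbf H$. The remaining assertions
follow from part~1), since $I^n$ is unitary.
\end{proof}

\begin{corollary}\label{semi}
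For $z\in\Z$ and $t\ge0$, we have
$e^{-t\mathbf H}\Phi(z)=\Phi(e^{-tA}z)$.
\end{corollary}

\begin{proof}
By \eqref{heat}, $e^{-(t-s)\mathbf H}\Phi(z_s)$ has zero derivative
in $s$.
\end{proof}

\begin{remark}
With $m=0$ and $\Phi(f)=e_f$, the same proof shows that $H_{\pi,0}$
is essentially self-adjoint on $\FC$. For smooth positive densities,
this is the result of \cite{AKR} that \cite{ADL2} takes as an input.
\end{remark}

\begin{remark}\label{dimone}
In \cite{ADL2} no condition is imposed on the diagonals, whereas
\cite{ADL1} assumes $\dim X\ge2$ and \cite{ADL3} requires smooth
extension. Some such condition is necessary. Take $X=\mathbb R$ with
Lebesgue measure and real $\varphi,\psi\in\Omega^0_0$, where
$\varphi\ne0$, $\psi\ge0$, and $\psi=1$ on the support of $\varphi$.
The function
\[
F(\gamma)=e^{-\la\psi,\gamma\ra}\sum_{\{x,y\}\subset\gamma}
|x-y|\,\varphi(x)\varphi(y)
\]
meets all the other requirements for $\FC$. The derivative of
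$x\mapsto F(\gamma\cup\{x\})$ jumps by
$2\varphi(y)^2e^{-\psi(y)-\la\psi,\gamma\ra}$ at each $y\in\gamma$.
By \eqref{mecke}, $(H_{\pi,0}F,1)>0=(F,H_{\pi,0}1)$. By \eqref{dec},
symmetry then fails also on the pair $F*\omega$, $1*\omega$, for any
nonzero $\omega\in\Psi^n_0(X^n)$.
\end{remark}

\section{Probabilistic representation of the semigroups}\label{prob}

This section is an application of Corollary~\ref{semi}. Assume that
the diffusion $\xi_x(t)$ on $X$ with generator $-H_{\sigma,0}$ does
not explode. Being $\sigma$-symmetric, it then preserves $\sigma$.
Write the Weitzenb\"ock formula on $X$ as
$H^{\rm R}_{\sigma,k}=H^{\rm B}_{\sigma,k}+R_k$. In the Bochner case
put $J_k:=0$. In the de Rham case put $J_k:=-R_k$ and assume these
fields bounded. Both assumptions are made in \cite{ADL2}. (The
potential is printed there as $R_k$; the equation below requires the
minus sign.)

Let $P_{x,k}(t)\colon\wedge^k(T_xX)\to\wedge^k(T_{\xi_x(t)}X)$ solve
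the covariant equation $\frac D{dt}P=J_kP$, $P(0)=1$, along $\xi_x$.
Then $\|P_{x,k}(t)\|\le e^{tc_k}$, where $c_k$ is the supremum over
$X$ of the largest eigenvalue of $J_k$. Keeping the symbol
$H_{\sigma,k}$ for the closure, we have the classical formula
\cite{E}
\begin{equation}\label{fk}
e^{-tH_{\sigma,k}}u(x)={\sf E}\,P_{x,k}(t)^*u(\xi_x(t)).
\end{equation}
Indeed, the right-hand side defines operators $T_t$ on $L^2$ of norm
at most $e^{tc_k}$. It\^o's formula gives
$T_tu=u-\int_0^tT_sHu\,ds$ on $\Omega^k_0$, and hence on
$\Dom H_{\sigma,k}$. So $T_se^{-(t-s)H_{\sigma,k}}u$ is constant in
$s$.

Let the points of $\gamma$ move independently, and put
$\xi_\gamma(t):=\{\xi_x(t):x\in\gamma\}$. If $\gamma$ has law $\pi$,
the moved points form a Poisson process with intensity $\sigma$, by
the marking and mapping theorems \cite[Chapter~5]{LP}. In particular,
for fixed $t$ they are almost surely distinct and locally finite.
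Define $\mathbf P_\gamma(t)\colon\wedge^n(T_\gamma\Gamma_X)\to
\wedge^n(T_{\xi_\gamma(t)}\Gamma_X)$ on each summand of
\eqref{blocks} by
\[
\mathbf P_\gamma(t)(v_1\wedge\dots\wedge v_m):=
P_{x_1,k_1}(t)v_1\wedge\dots\wedge P_{x_m,k_m}(t)v_m .
\]
Different summands have orthogonal images. Thus
$\|\mathbf P_\gamma(t)\|\le e^{tC}$, where $C$ is the maximum of
$c_{k_1}+\dots+c_{k_m}$ over the degrees that occur. In the Bochner
case $C=0$.

\begin{theorem}[{\cite[Theorem 4.1]{ADL2}}]
For $V\in L^2_\pi\Omega^n$, $t\ge0$ and $\pi$-a.e.\ $\gamma$,
\[
e^{-t\mathbf H}V(\gamma)={\sf E}\,\mathbf P_\gamma(t)^*V(\xi_\gamma(t)),
\qquad
|e^{-t\mathbf H}V(\gamma)|\le e^{tC}\,{\sf E}\,|V(\xi_\gamma(t))| .
\]
In particular, the generator of the probabilistic semigroup equals
$-H_{\pi,n}$ on $\DO^n$.
\end{theorem}

\begin{proof}
Denote the first expectation by $\mathbf T_tV(\gamma)$. It satisfies
the stated estimate, so $\mathbf T_t$ is bounded on
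$L^2_\pi\Omega^n$ by the invariance of $\pi$. By
Proposition~\ref{iso} it suffices to take $V=\Phi(z)$ with
$f\in\mathcal K$. Write $z_t=e^{-tA}z=(f_t,u_{1,t},\dots,u_{m,t})$.
Then $-1\le f_t\le0$ and $\int f_t\,d\sigma=\int f\,d\sigma$.
Independence and \eqref{fk} give
\[
\mathbf T_t\Phi(z)=e_{f_t}*(u_{1,t}\times\dots\times u_{m,t}),
\]
where $e_{f_t}$ is defined by the product in \eqref{exp}.

To identify this form, choose $g_j\in\mathcal K$ converging to $f_t$
in $L^1(\sigma)$, hence in $L^2(\sigma)$. The products of $1+g_j$ and
of $1+f_t$ over $\gamma$ differ by at most
$\min\{1,\la|g_j-f_t|,\gamma\ra\}$, so $e_{g_j}\to e_{f_t}$ in
$L^2(\pi)$. Approximating the $u_{i,t}$ in $L^2$ and using
\eqref{star} and the continuity of $\Phi$, we obtain
$\mathbf T_t\Phi(z)=\Phi(z_t)$. By Corollary~\ref{semi}, this is
$e^{-t\mathbf H}\Phi(z)$.
\end{proof}

\end{document}
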